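\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\dP{{\check{\mathbb P}}}
\def\e{{\epsilon}}
\def\cN{{\mathcal N}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\newcommand{\fgbar}{f\bar{g}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BD}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Milnor fibrations and boundaries of $f\bar g$]{The Milnor fibration of $f\bar g$ in any dimension and the boundary of its fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be holomorphic function-germs on a complex analytic germ of dimension $n\geq 3$ which is smooth outside $\{fg=0\}$. To each arc in $\bC^2$ transverse to both axes we attach the limit of the conormal spaces of the fibres of $(f,g)$. When $\fgbar$ has an isolated critical value, we prove that it has a Milnor fibration for every Hermitian ball if and only if the multiplicity of this cycle is independent of the arc. It satisfies Thom's condition if and only if the cycle itself is. For $n=3$ we prove, with no further hypothesis, that the boundaries of the fibres of $\fgbar$ are Waldhausen manifolds in all but finitely many directions. In an exceptional direction a hyperbolic piece can appear.
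\end{abstract}

\maketitle

\section{Introduction}

Since Mumford's work \cite{Mu}, the link of a normal surface singularity is known to be a Waldhausen manifold, that is, a union of Seifert manifolds along boundary tori. The same holds for the boundary of the Milnor fibre of a reduced germ $(\bC^3,0)\to(\bC,0)$ with non-isolated singularities, by N\'emethi and Szil\'ard \cite{NS} and Michel and Pichon \cite{MP}. This theorem has been extended in two directions. Curmi \cite{Cu} treats reduced holomorphic functions on threefolds which may be singular along the zero set. Fern\'andez de Bobadilla and Menegon Neto \cite{FM} treat real analytic germs $\fgbar$ on an isolated threefold singularity. They assume that $f$ and $g$ have no common component, that $0$ is an isolated critical value, and that a Milnor fibration exists.

The existence of the fibration is a problem in itself. In dimension two it was studied by Pichon and Seade \cite{PS}. In dimension three, \cite[Theorem 1.1(i)]{FM}, formulated with polydiscs, gives as a criterion that $\fgbar$ have an isolated critical value on generic sections transverse to $\{f=g=0\}$. However, Parameswaran and Tib\u ar \cite{PT} showed that Parusi\'nski's germ $z_1(z_2+z_3^2)\bar z_2$, which violates this condition, does fibre in round balls. In any dimension they characterized the germs $\fgbar$ with an isolated critical value, and proved that Thom's condition for $(f,g)$ then implies it for $\fgbar$; the converse is false. Other sufficient conditions are due to Oka \cite{Ok}. Here we give necessary and sufficient conditions in every dimension, and we remove the hypotheses of \cite{FM} from the theorem on the boundary.

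Let $(X,0)\subset(\bC^N,0)$ be a reduced germ of pure dimension $n\geq3$, and let $f,g$ be holomorphic on it. \emph{We assume throughout that $V:=\{fg=0\}$ contains $0$ and is nowhere dense, and that $U:=X\setminus V$ is smooth.} Common and multiple components are allowed. We write $h=\fgbar$ and $\Phi=(f,g)$. A positive definite Hermitian form $H$ on $\bC^N$ defines the function $\rho(x)=H(x,x)$, closed balls $\B_\e$ and spheres $\BS_\e$. Put
$$F_t:=h^{-1}(t)\cap\B_\e,\qquad L_t:=h^{-1}(t)\cap\BS_\e .$$
The germ $h$ has an \emph{isolated critical value} if it is a submersion on $U$ near $0$. It has a \emph{Milnor fibration in the tube for $H$} if moreover
$$h:h^{-1}(\BD_\eta^*)\cap\B_\e\to\BD^*_\eta,\qquad 0<\eta\ll\e\ll1,$$
is a topologically locally trivial fibration over the punctured disc. It satisfies \emph{Thom's condition} if $V$ has a stratification near $0$ such that, at each $x\in V$, all limits of tangent spaces to the fibres of $h|_U$ contain the tangent space to the stratum of $x$.

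Call a holomorphic arc $\gamma=(u,v):(\bC,0)\to(\bC^2,0)$ \emph{balanced} if $u$ and $v$ have the same finite order. If $h$ has an isolated critical value, the conormal bundles of the fibres over $\gamma$ have a limit
$$\Lambda_\gamma:=\lim_{s\to0}T^*_{\Phi^{-1}(\gamma(s))}\bC^N ,$$
which is an effective analytic cycle of dimension $N$, possibly zero (Section \ref{s2}). Let $e(\gamma)$ be its multiplicity at the origin of $T^*\bC^N=\bC^{2N}$. Concretely, take a $1$-form $\sum a_{ij}x_j\,dx_i$ with general constant $a_{ij}$ and restrict it to $\Phi^{-1}(\gamma(s))$. Then $e(\gamma)$ is the number of its zeros which tend to $0$ with $s$.

Our main theorems are:

\begin{theo}\label{A}
Suppose that $f(0)=g(0)=0$ and that $\fgbar$ has an isolated critical value.
\begin{itemize}
\item[$(i)$] The germ $\fgbar$ has a Milnor fibration in the tube for every $H$ if and only if $e(\gamma)$ is the same for all balanced arcs. In this case the fibrations are smooth. Otherwise there is a non-empty open set of forms $H$ for which, for every small $\e$, the fibres over $\BD^*_\eta$ are not all homeomorphic, however small $\eta$ is.
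\item[$(ii)$] The germ $\fgbar$ satisfies Thom's condition if and only if there is a neighbourhood of $0$ over which $\Lambda_\gamma$ is the same for all balanced arcs.
\end{itemize}
\end{theo}

In the setting of \cite{FM}, criterion $(i)$ becomes the constancy of an Euler characteristic (Corollary \ref{dim3}). In general the quantifier on $H$ is needed, because a germ $\fgbar$ can fibre for one ball and not for another (Example \ref{ball}). For other real analytic maps such a dependence was found in \cite{FRM}.

\begin{theo}\label{B}
Let $n=3$.
\begin{itemize}
\item[$(i)$] There is a finite set $\Theta\subset\bR/2\pi\bZ$ with the following property. For every $H$, every $\theta\notin\Theta$, and $t=|t|e^{i\theta}$ with $0<|t|\ll\e\ll1$, the value $t$ is regular for $h|_{U\cap\BS_\e}$ and $L_t$ is a Waldhausen manifold, possibly empty or disconnected. In particular, whenever $\fgbar$ has a Milnor fibration in the tube, the boundary of its Milnor fibre is a Waldhausen manifold.
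\item[$(ii)$] The set $\Theta$ cannot be omitted. There are $f,g:(\bC^3,0)\to(\bC,0)$ such that $\fgbar$ has an isolated critical value and, for every small $\e$, there are arbitrarily small regular values $t$ of $h|_{\BS_\e}$ for which $L_t$ is not a Waldhausen manifold.
\end{itemize}
\end{theo}

In Section \ref{s2} we arrange the cycles $\Lambda_\gamma$ in a family over a curve and interpret the jumps of $e$. Modifying the target for this purpose is an idea of Sabbah \cite{Sa}. The relation between equimultiplicity and limits of secants and tangent hyperplanes follows Teissier \cite{Te}, Henry, Merle and Sabbah \cite{HMS}, and L\^e and Teissier \cite{LT}. In Section \ref{s3} we prove Theorem \ref{A}. The main point is that a jump of $e$ forces a tangency with the sphere at which $F_t$ is not even a topological manifold with boundary. In Section \ref{s4} we cut $L_t$ into Seifert pieces, guided by a configuration of curves in a resolution, similar to those of \cite{NS,Cu}. Section \ref{s5} contains the example of Theorem \ref{B}$(ii)$. In that example $f$ and $g$ have common components; we do not know whether this can be avoided.

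\section{The limits of conormal spaces in terms of a modification of the target}\label{s2}

Put $p=fg$ and $\varphi=f/g$, and locally on $U$ write $w=\log\varphi$. Then
$$|h|=|p|,\qquad \arg h=\im w .$$
In this section $f(0)=g(0)=0$, and $X$ is a small representative such that $h$ is a submersion on $U$. The first lemma is a version of one implication in \cite[Theorem 2.3]{PT}.

\begin{lemma}\label{icv}
If $x_j\in U$ converges to a point of $V$ and $\varphi(x_j)$ converges in $\bC^*$, then $\Phi$ is a submersion at $x_j$ for large $j$.
\end{lemma}

\begin{proof}
Otherwise, curve selection in the closure of the graph of $\varphi$ gives a holomorphic arc $x(s)$, with $x(0)\in V$, along which $w$ is holomorphic, and such that $x(s)\in U$ is critical for $\Phi$ when $s\neq0$. Since $dp\neq0$ on $U$, we have $dw=\lambda(s)\,dp/p$ on $T_{x(s)}U$. Evaluating on $\dot x$ shows that $\lambda=\dot w\,p/\dot p$ is holomorphic and vanishes at $0$. Hence $\lambda(s)\in i\bR$ for some $s\neq0$. There $d\arg h$ is a multiple of $d\log|h|$, a contradiction.
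\end{proof}

Let $\bP$ and $\dP$ be the projective spaces of $\bC^N$ and of its dual. Let $\cN$ be the set of $(x,[\xi])\in U\times\dP$ such that $\Phi$ is a submersion at $x$ and $\xi$ vanishes on $\ker d_x\Phi$. It is a manifold of dimension $N+1$. The fibres of $\Phi:\cN\to\bC^2$ are projectivized conormal bundles. They have dimension $N-1$, and the form $\xi(dx)$ vanishes on them.

Take a non-trivial composition $S'\to\bC^2$ of blow-ups of points over the origin. Let $S\subset S'$ be the preimage of $\bC^*$ under $u/v:S'\to\bP^1$, and let $Q\subset S$ be the preimage of the origin. Then $Q$ is a connected curve with smooth components, proper over $\bC^*$, and $S\setminus Q=(\bC^*)^2$. A balanced arc lifts to an arc through a point $q(\gamma)\in Q$, and every point of $Q$ occurs. Let $\cC\subset X\times\dP\times S$ be the closure of the graph of $\Phi:\cN\to S$.

\begin{lemma}\label{flat}
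After shrinking $X$, one can choose $S'$ so that the non-empty fibres of $\cC\to S$ over $Q$ have pure dimension $N-1$.
\end{lemma}

\begin{proof}
The normalization of the closure of $\cN$ in $X\times\dP$ is proper over $X$. So, after shrinking $X$, we need only consider finitely many divisors $G$ in it on which $\Phi$ vanishes. The lift of $\Phi$ to $S'$ is holomorphic at a general point of each $G$. If it contracts $G$ to a point, we blow up that point. This strictly lowers the order along $G$ of the pull-back of a local generator of $\Omega^2_{S'}$, and that order is finite and non-negative. After finitely many steps no $G$ is contracted.

An $N$-dimensional component of a fibre over $Q$ would embed in $X\times\dP$ as the image of a contracted $G$. So the fibres have dimension at most $N-1$. They have dimension at least $N-1$ everywhere, since $S$ is a smooth surface.
\end{proof}

Fix such an $S$. The cone over $\cC$ in $T^*\bC^N\times S$ meets the slices $T^*\bC^N\times\{q\}$ properly near $Q$. The intersection cycles $\Lambda_q$ depend continuously on $q$; for this and the other standard facts on analytic cycles used below, see \cite[\S\S11--12]{Ch}. By Lemma \ref{icv}, the limit $\Lambda_\gamma$ exists and equals $\Lambda_{q(\gamma)}$. We write $e(q)$ for the multiplicity of $\Lambda_q$ at the origin.

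We shall use the following remark twice.

\smallskip
$(\dagger)$ If a holomorphic $1$-form on a normal space vanishes on the non-zero fibres of a nowhere constant function, then it vanishes on the regular part of the reduced zero fibre.
\smallskip

\noindent Indeed, at a general point of that fibre the function is a power of a coordinate. Applying $(\dagger)$ to the normalized pull-back of $\cC$ to an arc, we see that $\xi(dx)$ vanishes on every $\Lambda_q$. So $\Lambda_q$ is a conic Lagrangian cycle.

Let $\cL$ be the part of $\cC$ over $Q$. It has pure dimension $N$, and $q$ is non-constant on each of its components. Let $\tilde\cL\subset X\times\bP\times\dP\times Q$ be its blow-up along $\{x=0\}$. The exceptional divisor $\cE\subset\bP\times\dP\times Q$ is empty or of pure dimension $N-1$. It consists of the limits of the sequences $([x_j],[\xi_j],q_j)$ with $(x_j,[\xi_j],q_j)\in\cL$ and $0\neq x_j\to0$. We call a component of $\cE$ \emph{vertical} if $q$ is constant on it. Let $I=\{\xi(x)=0\}\subset\bP\times\dP$ be the incidence variety.

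\begin{lemma}\label{chart}
Let $\cE'$ be a component of $\cE$ not contained in $I\times Q$, and let $z$ be a general point of $\cE'$. There are a polydisc $\Delta$, with coordinates $s_1,s_2,y_1,\dots,y_{N-1}$, and an open embedding of $\Delta^*=\{s_1s_2\neq0\}$ in $\cN$, such that:
\begin{itemize}
\item[$(a)$] the map $([x],[\xi],q)$ extends holomorphically to $\Delta$, sends $0$ to $z$, and embeds $\{s_1=s_2=0\}$ as an open subset of $\cE'$;
\item[$(b)$] $x=s_1^m\tilde x$ with $\tilde x$ holomorphic and nowhere zero, and $p=s_1^as_2^b$, where $m,a,b\geq1$;
\item[$(c)$] the tangent spaces to the fibres of $\Phi$ in $\Delta^*$ are spanned by vector fields $\partial_{y_i}+\alpha_is_1\partial_{s_1}+\beta_is_2\partial_{s_2}$, with $\alpha_i,\beta_i$ holomorphic on $\Delta$.
\end{itemize}
In particular $\cE'$ is vertical.
\end{lemma}

\begin{proof}
The blow-up of $\cC$ along $\{x=0\}$ contains $\tilde\cL$ as a hypersurface. Resolve it, without changing $\cN$, so that the complement of $\cN$ becomes a simple normal crossing divisor. Some component $D_2$ of this divisor maps onto a component of $\tilde\cL$ containing $\cE'$. The set $\{x=0\}$ is a union of components other than $D_2$. By properness, for one of them, say $D_1$, a component of $D_1\cap D_2$ maps onto $\cE'$. Both have dimension $N-1$. So at a point above the general point $z$ this map is locally biholomorphic, and no third component passes. Coordinates there with $D_i=\{s_i=0\}$ give $(a)$ and, after absorbing a unit, $(b)$.

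Since $z\notin I\times Q$, we may assume $\xi(\tilde x)\neq0$ on $\Delta$. The logarithmic forms
$$\frac{\xi(dx)}{\xi(x)}=m\frac{ds_1}{s_1}+\frac{\xi(d\tilde x)}{\xi(\tilde x)},\qquad \frac{dp}p=a\frac{ds_1}{s_1}+b\frac{ds_2}{s_2}$$
vanish on the fibres of $\Phi$. The matrix of their values on $s_1\partial_{s_1},s_2\partial_{s_2}$ has determinant $mb\neq0$ at the origin. So their common kernel has rank $N-1$ and has a basis as in $(c)$. By dimension it is the tangent bundle to the fibres. These vector fields annihilate $q$, which is therefore constant on $\{s_1=s_2=0\}$.
\end{proof}

\begin{prop}\label{equi}
The following are equivalent: $(a)$ the function $e$ is constant on $Q$; $(b)$ no component of $\cE$ is vertical; $(c)$ $\cE\subset I\times Q$.
\end{prop}

\begin{proof}
Lemma \ref{chart} gives $(b)\Rightarrow(c)$. Conversely, let $\cE'$ be a vertical component. Work at a general point of a divisor $\{s=0\}$ above $\cE'$ in the normalization of $\tilde\cL$, and write $x=s^m\tilde x$ with $\tilde x\neq0$. We may choose $s$ so that its levels are contained in the fibres of $q$. Then $\xi(d\tilde x)=s^{-m}\xi(dx)=0$ on the non-zero levels of $s$. By $(\dagger)$, the form $\xi(d\tilde x)$ vanishes on $\cE'$. On $I=\bP(T^*\bP)$ this form defines the contact structure, whose integral manifolds have dimension at most $N-2$. So $\cE'\not\subset I\times Q$, which proves $(c)\Rightarrow(b)$.

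For an isomorphism $A$ from $\bC^N$ to its dual, let $G_A\subset T^*\bC^N$ be its graph, and let $\mathbb G_A\subset\bP\times\dP$ be the graph of the induced map. The local intersection number $i_0(\Lambda_q\cdot G_A)$ is at least $e(q)$, with equality for $A$ outside a proper algebraic set depending on $q$. Fix $q_0\in Q$ and a general $A$. For $q$ near $q_0$, conservation of number gives
\begin{equation}\label{cons}
e(q_0)=i_0(\Lambda_q\cdot G_A)+\nu_A(q),
\end{equation}
where $\nu_A(q)$ counts the non-zero points of $\Lambda_q\cap G_A$ in a fixed small ball. These points tend to $0$ as $q\to q_0$.

Assume $(b)$, and let $q_j\to q_0$. The fibre of $\cE$ over $q_0$ has dimension at most $N-2$, so a general $\mathbb G_A$ misses it, by Kleiman's transversality theorem. Then $\nu_A(q_j)=0$ for large $j$. Choosing $A$ general also for all the $q_j$, we get $e(q_j)=e(q_0)$ for large $j$. So $e$ is locally constant, and hence constant.

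Finally, let $\cE'$ be a vertical component over $q_0$. The class of $\mathbb G_A$ is the sum of all monomials of degree $N-1$ in the two hyperplane classes, so $\mathbb G_A$ meets $\cE'$. For general $A$ the set $\cE\cap(\mathbb G_A\times Q)$ is discrete. But $\mathbb G_A$ is locally given by $N-1$ equations, so its preimage in $\tilde\cL$ has no isolated point. Hence $\nu_A(q_j)>0$ for some sequence $q_j\to q_0$, and \eqref{cons} gives $e(q_j)<e(q_0)$.
\end{proof}

\section{The fibration in a tube and Thom's condition}\label{s3}

We begin with a normal form which needs only our standing assumptions. Choose a resolution $\pi:Y\to X$, which is an isomorphism over $U$, with the following properties: $D=\pi^{-1}(V)$ is a simple normal crossing divisor, the maximal ideal $\mathfrak m$ of $0$ becomes invertible, and $\varphi$ extends to a morphism $Y\to\bP^1$. Let $E=\pi^{-1}(0)$, let $\tilde V$ be the union of the other components of $D$, and put $C=E\cap\tilde V$.

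\begin{lemma}\label{nf}
Let $z_1,\dots,z_k$ be local equations of the components of $D$ through a point $y$. Let $\alpha,\beta,\delta\in\bZ^k$ be the orders of $\mathfrak m$, $p$, $\varphi$ along them. After multiplying the $z_i$ by nowhere vanishing smooth functions, the following hold simultaneously near $y$:
\begin{itemize}
\item $|h|=|z^\beta|$;
\item if $y\in C$, then $\rho=|z^\alpha|^2$, and $\alpha,\beta$ are linearly independent;
\item if $\varphi(y)\in\{0,\infty\}$, then $\delta\neq0$ and $\arg h=\arg z^\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $\log|h|-\log|z^\beta|$, $\log\rho-\log|z^\alpha|^2$ and $\arg h-\arg z^\delta$ extend smoothly across $D$. Replacing $z_i$ by $e^{\lambda_i}z_i$ subtracts from them $\beta\cdot\re\lambda$, $2\alpha\cdot\re\lambda$ and $\delta\cdot\im\lambda$ respectively. All the $\beta_i$ are positive. If $y\in C$, then $\alpha$ has both a zero and a non-zero entry. If $\varphi(y)\in\{0,\infty\}$, then $\delta\neq0$. So the linear equations for $\lambda$ can be solved.
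\end{proof}

For the rest of the section we return to the hypotheses of Section \ref{s2}. We take $H$ linear in its first argument, so that $\partial\rho(x)=H(\cdot,x)$. The set
$$\Gamma_H:=\{([x],[H(\cdot,x)])\}\subset\bP\times\dP$$
is a real analytic submanifold of half the dimension, disjoint from $I$.

\begin{prop}\label{tube}
$(a)$ If $\Gamma_H\times Q$ does not meet $\cE$, then $h$ has a smooth Milnor fibration in the tube for $H$.

$(b)$ Suppose that $\Gamma_H$ meets a vertical component of $\cE$ transversally at a point $z$ as in Lemma \ref{chart}. Then for all $0<\eta\ll\e\ll1$ there is $t$ with $|t|=\eta$ such that $F_t$ is non-empty and is not a topological $(2n-2)$-manifold with boundary. In particular there is no Milnor fibration in the tube for $H$.
\end{prop}

\begin{proof}
$(a)$ By Ehresmann's theorem it suffices to show that $(h,\rho)$ is a submersion along $L_t$ for $0<|t|\ll\e\ll1$. Suppose not. Then there are $\e_j\to0$ and critical points $x_{jk}\in U\cap\BS_{\e_j}$ of $(h,\rho)$ with $h(x_{jk})\to0$ as $k\to\infty$. Passing to subsequences, we have $x_{jk}\to y_j\in\tilde V$ and $y_j\to y\in C$ in $Y$.

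Lemma \ref{nf} excludes $\varphi(y)\in\{0,\infty\}$. So we may also assume that $\Phi(x_{jk})\to q_j\in Q$ and that $q_j$ converges in $Q$. The covector $d\rho$ vanishes on the fibre of $h$ at $x_{jk}$, hence $\partial\rho$ vanishes on the complex subspace $\ker d\Phi$. By Lemma \ref{icv}, $(x_j,[H(\cdot,x_j)],q_j)\in\cL$, where $x_j=\pi(y_j)\neq0$. Letting $j\to\infty$ produces a point of $\cE\cap(\Gamma_H\times Q)$, a contradiction.

$(b)$ \emph{Step 1: critical points of $\rho$ on the fibres of $\Phi$.} Let $K\subset\Delta$ be the preimage of $\Gamma_H$. By transversality, near the origin $K$ is a real analytic graph over the $(s_1,s_2)$-plane. Its tangent spaces are complementary to the span of the vector fields of Lemma \ref{chart}$(c)$.

The points of $K^*=K\cap\Delta^*$ are pairs $(x,[\partial\rho(x)])$, where $x$ is a critical point of $\rho$ on the fibre of $\Phi$ through $x$. We identify $K^*$ with its image in $U$. These critical points are non-degenerate. Indeed, a vector $\dot x\neq0$ in the kernel of the Hessian would give a vector $(\dot x,H(\cdot,\dot x))$ tangent to the conormal bundle of the fibre. Its image in $T\cN$ would be non-zero, and tangent both to $K$ and to a fibre of $\Phi$.

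By the Morse lemma with parameters, $\Phi$ is a local diffeomorphism on $K^*$, and near each point of $K^*$ there are real coordinates $(\Phi,y_+,y_-)$ on $U$ with
$$K^*=\{y_\pm=0\},\qquad \rho=R(\Phi)+|y_+|^2-|y_-|^2 ,$$
where $R$ is real analytic. The function $\rho$ is strictly plurisubharmonic, and the fibres of $\Phi$ have complex dimension $n-2$. So the number $\iota$ of variables $y_-$ is at most $n-2$.

\emph{Step 2: the choice of $t$.} On $K$ we may multiply $s_1,s_2$ by positive functions so that $\rho=|s_1|^{2m}$ and $|p|=|s_1|^a|s_2|^b$. Thus, for $0<\eta\ll\e\ll1$, the equation $\rho=\e^2$ cuts out regularly a torus $T$ in the $3$-manifold $K\cap\{|p|=\eta\}$. The function $w$ has a holomorphic branch on $\Delta$. Let $\theta$ be the maximum of $\im w$ on $T$, attained at $x$, and put $t=\eta e^{i\theta}$.

Near $x$, the functions $(\re w,\im w,\arg p)$ are coordinates on $K\cap\{|p|=\eta\}$. The torus $T$ is tangent to the surface $P=\{\im w=\theta\}$ and lies on one side of it. Hence the analytic function $r=(R-\e^2)|_P$ vanishes at $x$ and does not change sign near $x$. Locally
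$$F_t=\{(c,y_+,y_-): c\in P,\ r(c)+|y_+|^2\leq|y_-|^2\}.$$

\emph{Step 3: local homology.} Suppose that $r\leq0$. Contracting $y_+$ to $0$ deformation retracts $F_t$ onto $P\times\bR^\iota$, and preserves the complement of $x$.

Suppose instead that $r\geq0$ and $r\not\equiv0$. If $x$ is an isolated zero of $r$, then $r=c_1^2+c_2^2$ in a topological chart. If not, we move $x$ to a general point of the curve $\{r=0\}$, where $r=c_1^2$ in a topological chart. Contracting these variables together with $y_+$ retracts $F_t$ in the same way onto $\bR^\iota$ or $\bR^{\iota+1}$.

In all cases $H_j(F_t,F_t\setminus\{x\})\neq0$ for some $j\leq\iota+2\leq n<2n-2$. So $F_t$ is not a $(2n-2)$-manifold with boundary. By Sard's theorem, almost all fibres are such manifolds or are empty, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}$(i)$]
If $e$ is constant, then $\cE\subset I\times Q$ by Proposition \ref{equi}, and Proposition \ref{tube}$(a)$ applies to every $H$.

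Otherwise there are $\cE'$ and $z=([x],[\xi],q)$ as in Lemma \ref{chart}. Transversality is an open condition, so it suffices to find one $H$ for which $\Gamma_H$ meets $\cE'$ transversally at $z$. Normalize $\xi(x)=1$ and put $W=\ker\xi$. The tangent space of $\bP\times\dP$ at $z$ is $W\oplus W^*$. Extend a positive definite form $H'$ on $W$ to $H$ by making $x$ a unit vector orthogonal to $W$. Then $\Gamma_H$ passes through $z$, with tangent space $\{(a,H'(\cdot,a)):a\in W\}$.

The tangent space of $\cE'$ has the same dimension as $W$. So it can be written as
$$\{(a,b):a\in W_1,\ b|_{W_2}=Ba\},$$
with subspaces $W_1,W_2\subset W$ of equal dimension and a linear map $B:W_1\to W_2^*$. Choose $H'$ so that $W_2^\perp$ is a common complement of $W_1$ and $W_2$. Then $a\mapsto H'(\cdot,a)|_{W_2}$ is injective on $W_1$. After multiplying $H'$ by a large constant, the equation $H'(\cdot,a)|_{W_2}=Ba$ forces $a=0$. This is the required transversality.
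\end{proof}

\begin{proof}[Proof of Theorem \ref{A}$(ii)$]
Suppose that $\Lambda_q=\Lambda$ for all $q\in Q$. The components of $\Lambda$ are conormal varieties of subvarieties of $V$. So $V$ has a complex stratification such that each covector of $\Lambda$ annihilates the stratum through its base point. For $y\in D$, let $D_y$ be the intersection of the components of $D$ through $y$. Stratifying the proper map $\pi$ and refining, we may also assume that $d\pi(T_yD_y)$ contains the tangent space of the stratum through $\pi(y)$, for all $y$.

Let $x_j\in U$ converge to $y\in D$, and let the covectors $\re\xi_j\to\re\xi$ annihilate the fibres of $h$ at $x_j$. If $\varphi(y)\in\bC^*$, then $\xi\in\Lambda$, as in the proof of Proposition \ref{tube}$(a)$. Otherwise, Lemma \ref{nf} shows that every vector of $T_yD_y$ extends to a smooth vector field tangent to the fibres of $h$, so $\re\xi$ vanishes on $d\pi(T_yD_y)$. In both cases $\re\xi$ annihilates the stratum, and Thom's condition holds.

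Conversely, assume Thom's condition on $X$. Let $G$ be a component of $\cL$. We claim that the projection $G\to X\times\dP$ has rank less than $N$. Suppose not. Then $\xi(dx)$ does not vanish on $G$, since the integral manifolds of this form in $\bC^N\times\dP$ have dimension at most $N-1$.

Work at a general point of a divisor $\{s=0\}$ above $G$ in the normalization of $\cC$. By Lemma \ref{icv}, its complement lies locally in $\cN$. There we have
$$\xi(dx)=\mu\,dw+\nu\,dp/p ,$$
with $\mu,\nu$ meromorphic and $\nu/\mu=s^k\cdot\text{unit}$. Note that $w$ is holomorphic and that $p$ vanishes on $\{s=0\}$. If $k=0$, evaluation on $s\partial_s$ shows that $\mu$ and $\nu$ are holomorphic and divisible by $s$. Then $\xi(dx)$ vanishes on $G$, which is false. So $k\neq0$, and every nearby point of $\{s=0\}$ is a limit of points of $\cN$ at which $\nu/\mu\in i\bR$.

At such points, multiplying $\xi$ by a scalar of modulus one makes $\nu$ real and $\mu$ imaginary. Then $\re\xi$ annihilates the fibre of $h$. By Thom's condition, the image in $X\times\dP$ of the real unit conormal bundles of the strata contains a piece of $G$ of real dimension $2N$. This is impossible, as these bundles have dimension $2N-1$. The claim is proved.

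Thus all non-empty fibres of $G\to X\times\dP$ have positive dimension. So $G$ is the product of its image with a component of $Q$. By continuity, $\Lambda_q$ is constant on each component of $Q$, and therefore on $Q$.
\end{proof}

\begin{cor}\label{dim3}
In Theorem \ref{A}, suppose that $n=3$ and that $\{f=0\}$ and $\{g=0\}$ have no common component. Let $\chi(\gamma)$ be the Euler characteristic of the curve $\Phi^{-1}(\gamma(s))\cap\B_\e$, for $0<|s|\ll\e\ll1$. If $\chi(\gamma)$ is the same for all balanced arcs, then $\fgbar$ has a Milnor fibration in the tube for every $H$. Otherwise it has none for almost every $H$.
\end{cor}

\begin{proof}
Write the cycle $\Phi^{-1}(0)$ as $\sum a_i\Sigma_i$. Near the origin,
$$\Lambda_\gamma=\sum a_i\,T^*_{\Sigma_i}\bC^N+m(\gamma)\,T^*_0\bC^N ,$$
where $m(\gamma)$ counts the critical points, tending to $0$, of a general linear form on $\Phi^{-1}(\gamma(s))$. The Riemann--Hurwitz formula gives $\chi(\gamma)=\sum a_i\operatorname{mult}_0\Sigma_i-m(\gamma)$. So $e(\gamma)+\chi(\gamma)$ is constant.

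On $\cE$, the point $[x]$ is one of the finitely many tangents to the $\Sigma_i$. Hence a vertical component has the form $\{[x]\}\times\dP\times\{q\}$. Every $\Gamma_H$ meets it transversally, and does so at a general point for almost every $H$. Now apply Propositions \ref{equi} and \ref{tube}.
\end{proof}

\begin{example}
On $\bC^3$ let $f=a(z_1)(z_2+z_3^2)$ and $g=z_2$, where $a=z_1$ or $a=1+z_1$. Both germs have an isolated critical value, since $\partial f/\partial z_1\neq0$ on $U$. Their sections $\{z_1=\text{const}\}$ agree up to a constant factor. Along an arc with $u/v\to c$, the fibre of $\Phi$ is the curve $a(z_1)z_3^2=v\,(u/v-a(z_1))$.

For $a=z_1$, Parusi\'nski's germ, this curve is an annulus near $0$ for every arc, while $\Lambda_\gamma$ contains the cotangent space at the moving point $(c,0,0)$. So there is a fibration for every $H$, and Thom's condition fails. For $a=1+z_1$ the curve consists of two discs if $c\neq1$ and of one disc if $c=1$. So for almost every $H$ there is no fibration.
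\end{example}

\begin{example}\label{ball}
Let $X\subset\bC^5$ be the closure of the set of points
$$(u,\ v,\ (u/v-1)\tau,\ \tau^2,\ v\tau),\qquad uv\neq0,\ \tau\in\bC ,$$
and let $f=u$, $g=v$. For the standard form, $\partial\rho/\partial|\tau|>0$ when $\tau\neq0$. On $\{\tau=0\}$ the small non-zero fibres of $u\bar v$ are transverse to $\BS_\e$. So there is a Milnor fibration for this form. Along $\gamma(s)=(cs,s)$ the fibres of $\Phi$ tend to a smooth reduced curve if $c\neq1$, and to a double line if $c=1$. Thus $e=1$ in the first case and $e\geq2$ in the second, and there is no fibration for an open set of forms.
\end{example}

\section{The boundary of the fibres in dimension three}\label{s4}

We prove Theorem \ref{B}$(i)$. Let $n=3$, and let $\pi:Y\to X$ be as in Lemma \ref{nf}. The set $C$ is a union of smooth compact curves $C_i$, each lying on two components of $D$. They meet only at triple points of $D$.

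Consider the values in $\bC^*$ which $\varphi$ takes at the triple points in $C$ and at the critical points of the restrictions $\varphi|_{C_i}$. These values are finite in number, and we let $\Theta$ be the set of their arguments. Fix $\theta\notin\Theta$, and put $Y_\theta=\varphi^{-1}([0,\infty]e^{i\theta})$.

If $\arg t=\theta$, then $L_t\subset Y_\theta$. As $t\to0$, the set $L_t$ accumulates on $\tilde V\cap Y_\theta\cap\{\rho\leq\e^2\}$. These compact sets decrease to $C\cap Y_\theta$ as $\e\to0$. So, for $0<|t|\ll\e\ll1$,
\begin{equation}\label{near}
L_t\ \text{ lies in any prescribed neighbourhood of }\ C\cap Y_\theta .
\end{equation}

Around the triple points $y\in C$ take disjoint closed polydiscs $\Delta_y$ in the coordinates of Lemma \ref{nf}, with $\Delta_y\cap Y_\theta=\emptyset$ if $y\notin Y_\theta$. Remove their interiors from $Y$, and let $C_i^\circ$ be what remains of $C_i$. In the remaining manifold choose disjoint tubular neighbourhoods $\sigma_i:T_i\to C_i^\circ$, where near each $\Delta_y$ the projection $\sigma_i$ is the coordinate along $C_i$. By \eqref{near}, $L_t$ is the union of its intersections with the $\Delta_y$ and the $T_i$. There are three cases.

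\begin{itemize}
\item[$(i)$] \emph{The intersection $L_t\cap\Delta_y$, where $y\in Y_\theta$.} Since $\theta\notin\Theta$, we have $\varphi(y)\in\{0,\infty\}$. So the equations of $L_t$ are
$$|z^\alpha|=\e,\qquad |z^\beta|=|t|,\qquad \arg z^\delta=\theta .$$
In the variables $\log|z_j|$ the first two equations define a line. It meets the octant corresponding to $\Delta_y$ in a compact set, because all $\beta_j>0$, and it misses the edges of the octant by \eqref{near}. So this set is empty or is a segment transverse to the faces. The third equation defines a union of $2$-tori in the $3$-torus. Hence the piece is a union of thickened tori.

\item[$(ii)$] \emph{The intersection $L_t\cap T_i$, when the orders $(\delta_1,\delta_2)$ of $\varphi$ along the two components containing $C_i$ are not both zero.} Near each point of $C_i^\circ$ we may use $(z_1,z_2,\sigma_i)$ as coordinates, with $z_1,z_2$ as in Lemma \ref{nf}. The equations of $L_t$ fix $|z_1|$, $|z_2|$ and $\delta_1\arg z_1+\delta_2\arg z_2$. So $\sigma_i$ makes the piece a bundle over $C_i^\circ$ whose fibre consists of $\gcd(\delta_1,\delta_2)$ circles. It is therefore a circle bundle over a finite covering of $C_i^\circ$.

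\item[$(iii)$] \emph{The intersection $L_t\cap T_i$, when $\delta_1=\delta_2=0$.} Now $\varphi$ maps $C_i^\circ$ to $\bC^*$, with no critical point on $C_i^\circ\cap Y_\theta$. This set is thus a compact $1$-manifold on which $|\varphi|$ has no critical point, that is, a finite union of arcs. The arcs are transverse to $\partial C_i^\circ$, where $\arg\varphi=\delta_3\arg z_3$ with $\delta_3\neq0$. For each arc $J$, let $\sigma$ be the projection of a tubular neighbourhood of $J$ in $C_i^\circ$. Near each point of $J$ we may use $(z_1,z_2,\arg\varphi,\sigma\circ\sigma_i)$ as coordinates. The equations of $L_t$ fix $|z_1|$, $|z_2|$ and $\arg\varphi$. So the piece is a union of torus bundles over arcs, that is, of thickened tori.
\end{itemize}

In each case the three equations are independent, so $t$ is a regular value and $L_t$ is a closed oriented $3$-manifold. The pieces are Seifert manifolds glued along their boundary tori. Hence $L_t$ is a Waldhausen manifold. If $h$ has a Milnor fibration in the tube, every fibre is homeomorphic to a fibre $F_t$ with $\arg t\notin\Theta$, which is a manifold with boundary $L_t$. This proves Theorem \ref{B}$(i)$.

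\section{A boundary with a hyperbolic piece}\label{s5}

We use three facts on the simplicial volume of $3$-manifolds \cite{Gr,So}. It vanishes for Waldhausen manifolds. It is positive for compact manifolds whose interior is complete hyperbolic of finite volume. It is additive under gluing along incompressible tori.

Let $M$ be a large integer and $k=18M-3$. On $\bC^3$, with the standard form, put
$$A=z_1^{k}-(z_1^{3M}+z_2^3-3z_1^{2M+2}z_2)^6,\quad v=z_1z_3,\quad f=ve^{ivA/2},\quad g=ve^{-ivA/2}.$$
Then $h=|v|^2e^{i\re(vA)}$. With $\zeta=z_2/z_1^M$ and $P(\zeta,x)=1+\zeta^3-3x^2\zeta$, we have
$$A=z_1^k\big(1-z_1^3P(\zeta,z_1)^6\big).$$
A critical point of $A$ near $0$ lies on $\{A=0\}$. If $z_1\neq0$, this forces $P\neq0$, hence $\zeta=\pm z_1$, and then $z_1^3P^6\neq1$, a contradiction. Since $(z_1,z_2,v)$ are coordinates on $U$, it follows that $h$ has an isolated critical value.

We first study a model. On the solid torus $\mathbf T=\{(\sigma,\zeta):|\sigma|=1,\ |\zeta|\leq1/\e\}$ define
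$$\Psi(\sigma,\zeta)=\sigma^3P(\zeta,\e\sigma)^6,\qquad W=\{|1-\e^3\Psi|\geq1-\e^3\}\subset\mathbf T .$$
So $W$ is the complement of the preimage of the interior of the disc $B$ with diameter $[1,b]$, where $b=2\e^{-3}-1$. For small $\e$, $\Psi^{-1}(B)$ lies in the interior of $\mathbf T$.

\begin{lemma}\label{model}
For small $\e$, the map $\Psi$ is transverse to $\partial B$, and the double of $W$ has positive simplicial volume.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a surface.} Outside $\Psi^{-1}(0)$, the critical points of $\Psi$ are given by $\zeta=\mp\e\sigma$. Their images are the curves
$$\Gamma_\pm=\{\lambda(1\pm2\e^3\lambda)^6:|\lambda|=1\},$$
and $\Psi$ is transverse to any curve in $\bC^*$ which is transverse to both. The disc $B$ is a superlevel set of $u\mapsto\re u-\e^3|u|^2/2$. On $\Gamma_\pm$ this function is $C^2$-close to $\re\lambda$ and is invariant under conjugation, so its only critical points are $\lambda=\pm1$.

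Consequently $\Gamma_-$ misses $B$. The curve $\Gamma_+$ meets $B$ in a single arc, transverse to $\partial B$, which crosses $[1,b]$ once, transversally and at an interior point. We can therefore shrink $B$ to a thin neighbourhood of $[1,b]$, keeping its boundary transverse to $\Psi$. So $\Psi^{-1}(B)$ is isotopic to a regular neighbourhood of the surface $R=\Psi^{-1}([1,b])$.

\emph{Step 2: the position of $R$.} Let $P_0=1+\zeta^3$. The region $\{|P_0|\geq1/2\}$ has three holes, around $-1$ and $e^{\pm i\pi/3}$. Over this region $P/P_0$ is $C^1$-close to $1$, so $\psi=\arg(\sigma P^2)$ and $\zeta$ are product coordinates. We have $R=R_0\sqcup R_1\sqcup R_2$, where $R_j$ is the part of the page $\{\psi=2\pi j/3\}$ on which $1\leq|P|^6\leq b$.

On the page $\{\psi=0\}$, the critical points of $|P|$ are the critical points of $\Psi$, namely $(\sigma,\zeta)=(1,\pm\e)$. The critical values are $1\mp2\e^3$. At these points $d\sigma=0$ along the page and $\partial|P|/\partial\arg\sigma=0$. So the Hessian is that of $|P(\zeta,\e)|$, and both points are non-degenerate saddles.

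Thus $\{|P|\leq1\}$ consists of collars of the three holes together with one band. The sublevel set becomes connected after the second band, so the first band joins two different holes. By symmetry under conjugation, these are the holes around $e^{\pm i\pi/3}$. Hence $R_0$ is a pair of pants. It is bounded by a curve enclosing all the holes, a curve parallel to the hole around $-1$, and a curve $c_0$ enclosing the other two holes.

Being symmetric, $c_0$ meets the real axis only twice, namely at $0$ and $\sqrt3\e$. It is therefore isotopic to the boundary of a convex neighbourhood of the two holes. Multiplication of $(\sigma,\zeta)$ by $e^{2\pi i/3}$ carries $R_j$ to $R_{j+1}$. So the corresponding curves $c_0,c_1,c_2$ are rotations of one another, and any two have geometric intersection number $2$.

\emph{Step 3: the Seifert pieces.} Let $Z=\{2/3\leq|P_0|\leq2\}$, a sphere with four holes. After an isotopy of $R_j$ in its page, $R_j\cap Z$ is one of the two pairs of pants into which $c_j$ cuts $Z$, and $R_j\setminus Z$ consists of two thin annuli. The tori $\BS^1\times\partial Z$ cut $W$ into a middle piece $W_0$, three inner pieces and an outer piece. The double of $W$ is cut accordingly along six tori.

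An inner piece is a solid torus. It is doubled along an annulus whose core is a curve $\{\psi=\text{const}\}$, which winds twice around the solid torus. The result is a Seifert manifold over a disc with two exceptional fibres. The double of the outer piece is the product of a circle with a connected surface having three boundary components. All these manifolds have incompressible boundary. It remains to show that the double of $W_0$ is hyperbolic.

\emph{Step 4: the middle piece.} The piece $W_0$ consists of three blocks $Z\times[0,1]$, carrying $c_j$ on the bottom and $c_{j+1}$ on the top. Consecutive blocks are glued along the pairs of pants $Z\setminus R_j$. We give the blocks a hyperbolic structure. The construction is in the spirit of \cite{Ag}, and the block is an explicit instance of \cite{BO}.

In the upper half-space, take the region above the rectangle $[0,\sqrt3]\times[0,1]$ and outside the hemispheres $\Pi,\Pi'$ of radius $\sqrt2$ centred at $(0,0)$ and $(\sqrt3,1)$. The two open discs cover the rectangle, so this is a polyhedron of finite volume whose only ideal vertex is $\infty$. Call the walls over the long sides through $(0,0)$ and through $(\sqrt3,1)$ the bottom and the top respectively, and call the other two walls short. The face $\Pi$ meets the top at angle $\pi/4$, and $\Pi'$ meets the bottom at angle $\pi/4$. All other dihedral angles are right.

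Reflecting in $\Pi$ and $\Pi'$ gives four copies, which form the product of an ideal quadrilateral with an interval. Doubling along the images of the short walls gives $Z\times[0,1]$, with cusps at $\partial Z\times[0,1]$. Its top and its bottom are totally geodesic, except that each is bent at a right angle along one closed geodesic. The two geodesics have intersection number $2$ in $Z$. Any two such pairs of curves are related by a homeomorphism of $Z$, so this is our block.

The half-turn of the rectangle shows that the two geodesics have the same length. Hence all the pairs of pants involved are isometric, and the gluing maps are isotopic to isometries. When the three blocks are glued, two right angles come together along each $c_j$. So $W_0$ has totally geodesic boundary along the slits $R_j\cap Z$. Cusp sections of equal circumference match under the gluings. Therefore the double of $W_0$ has a complete hyperbolic interior of finite volume.
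\end{proof}

\begin{proof}[Proof of Theorem \ref{B}$(ii)$]
Put $\ell=\e^k(1-\e^3)$. We first describe the set $\{|A|\geq\ell\}$ in the sphere $\BS^3_\e\subset\bC^2$. The coordinates $\sigma=z_1/|z_1|$ and $\zeta$ identify $\mathbf T$ with a tubular neighbourhood of $\{z_2=0\}$ in $\BS^3_\e$. Outside it, $|z_2|\geq2^{-M}\e^{M-1}$ and $|A|\geq|z_2|^{18}/2>\ell$ for small $\e$.

On $\mathbf T$ we have $|z_1|/\e=1+O(\e^{2M-4})$ in the $C^1$ norm. Hence $\e^{-2k}(|A|^2-\ell^2)$ differs from
$$G:=|1-\e^3\Psi|^2-(1-\e^3)^2$$
by $O(\e^{2M-40})$ in that norm. By Lemma \ref{model}, $\min_{\mathbf T}(|G|+\|dG\|)$ is positive for small $\e$. It is a semialgebraic function of $\e$ which does not depend on $M$, so it is at least $\e^\nu$ for some fixed $\nu>0$ and all small $\e$. Fix $M>\nu+40$. Linear interpolation between the two functions shows that $\ell$ is a regular value of $|A|$ on $\BS^3_\e$, and that $\mathbf T\cap\{|A|\geq\ell\}$ is diffeomorphic to $W$.

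Now fix a small $\e$, and let $t=\tau^2e^{i\tau\ell}$ with $0<\tau\ll\e$. Writing $v=\tau e^{i\phi}$, we have
$$L_t=\{(z,\phi)\in\Sigma\times\BS^1:\re(e^{i\phi}A(z))=\ell\},\qquad \Sigma=\{|z_1|^2+|z_2|^2+\tau^2|z_1|^{-2}=\e^2\}.$$
If $\ell$ is a regular value of $|A|$ on $\Sigma$, then $t$ is a regular value of $h|_{\BS_\e}$, and $L_t$ is the double of $\Sigma\cap\{|A|\geq\ell\}$.

The part of $\Sigma$ with $|z_2|\geq\e/2$ is a thickened torus on which $|A|>\ell$. The rest consists of two solid tori, parametrized by $(\arg z_1,z_2)$. As $\tau\to0$, the function $A$ converges in the $C^1$ norm to $A|_{\BS^3_\e}$ on the first and to $-z_2^{18}$ on the second. So, for small $\tau$, the value $\ell$ is regular, and $\Sigma\cap\{|A|\geq\ell\}$ is $W$ with a collar attached along $\partial\mathbf T$. Thus $L_t$ is the double of $W$. By Lemma \ref{model} it is not a Waldhausen manifold.
\end{proof}

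\end{document}
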